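\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\seq}[1]{\left<#1\right>}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\q}{\mathbf{q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\oo}{\emptyset}

\begin{document}
\title{The Mirabolic Hecke Algebra via Averages over Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
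The mirabolic Hecke algebra is formed by the invariant functions of two flags and a vector over a finite field. Rosso showed that it is the quotient of a cyclotomic Hecke algebra by one idempotent, by transforming a presentation due to Solomon. We give a short proof that starts from the definition and assumes no presentation. We regard the functions as matrices over the group algebra of the vector space. The relations then come from two identities between averages over subspaces, and the algebra has a basis in which every element is a product of three explicit matrices. The proof works over $\CC[\q,\q^{-1}]$, and Solomon's presentation is a corollary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $V=\Fq^n$, let $G=\gl(V)$, and let $\F$ be the set of complete flags in $V$. A function on $\F\times\F$ is a square matrix, convolution is matrix multiplication, and the $G$-invariant matrices form the Iwahori-Hecke algebra of $S_n$. The invariant functions on $\F\times\F\times V$ can also be convolved, and they form the \emph{mirabolic Hecke algebra}. We write $R_n$ for its generic version over $\CC[\q,\q^{-1}]$ and $\R_n$ for the one over $\CC(\q)$. Throughout, $n\geq 2$.

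The main theorem of Rosso \cite[Theorem 4.12]{Ro}, from which he obtains the irreducible representations and the center of $\R_n$, is the isomorphism
\begin{equation}\label{main}
\R_n\simeq\HH_n(1,0)/I_n^{(\oo,2)}.
\end{equation}
Here $\HH_n(1,0)$ is the cyclotomic Hecke algebra of \cite{AK} with parameters $1$ and $0$, and the ideal is generated by a central idempotent of $\HH_2(1,0)$. The purpose of this paper is to give a simpler proof of \eqref{main}.

\subsection{}
The algebra first appeared in \cite{So}, as a double coset algebra of the affine group. Solomon developed a Bruhat decomposition for that group, and obtained a basis indexed by certain signed permutations together with a presentation \cite[Theorem 6.6]{So}. Rosso's proof of \eqref{main} rests on that theorem. He matches the double coset product with convolution, changes one generator, and derives each set of relations from the other by computation. Both the fact that the generators generate and the fact that the relations suffice are supplied by \cite{So}.

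Recent work has the same starting point. Wan \cite{W} gives a further presentation and Chen, Liu, Wan and Yu \cite{CLWY} construct cellular bases, in both cases with Solomon's relations as the definition. Fan, Liu, Ma and Zhang \cite{FLMZ} decompose the convolution algebra by repeated Fourier transforms, and quote the presentation. We know of no earlier proof of \eqref{main} that is independent of Solomon's theorem.

\subsection{}
Our proof treats a function on $\F\times\F\times V$ as a matrix with entries in the group algebra $\CC[V]$. Let $E_k$ be the diagonal matrix whose entry at a flag $F$ is the average of the elements of $F_k$. Reading off entries gives
$$E_kT_kE_k=E_{k+1}T_k,\qquad (1+T_1)E_1(1+T_1)=(1+\q E_2)(1+T_1),$$
and shows that $R_n$ has a basis of products $T_uE_kT_{u'}$. These facts give the map in \eqref{main} and show that it is onto. It is injective because the quotient has a spanning set in bijection with the $G$-orbits. We use no double cosets, no rules for multiplying a general orbit by a generator, and no representation theory. The only results quoted are the classical facts on flags and Coxeter groups stated in Section \ref{iwh}.

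Several ingredients are known, although we prove them here. The orbits were classified in \cite{So} and \cite{MWZ}, and we follow the description of Travkin \cite{T}. He also uses the functions supported on $F=F'$ to generate $R_n$ as a bimodule over the Iwahori-Hecke algebra, and Proposition \ref{factor} is an explicit form of this. The signed permutations that index our spanning set are Solomon's (see also \cite[Section 2.1]{W}). Poulain d'Andecy and Zaimi \cite[Theorem 2.6]{PZ} show that they index a basis of the analogous quotient with two invertible parameters, and a product formula like \eqref{zdef} is in \cite[Section 2.2]{PZ}. Our contribution is the matrix calculation of Section \ref{averages}, which lets these elementary facts replace Solomon's theorem.

Section \ref{iwh} collects what we need about flags and signed permutations. Section \ref{mirha} treats the convolution algebra, and Section \ref{cycloha} proves \eqref{main}. In Section \ref{solom} we deduce Solomon's presentation.

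\section{Iwahori-Hecke Algebra and Signed Permutations}\label{iwh}

By the Bruhat decomposition, for any $F,F'\in\F$ there is a unique $w\in S_n$ such that, for some basis $b_1,\ldots,b_n$ of $V$,
\begin{equation}\label{adapted}
F_i=\seq{b_1,\ldots,b_i},\qquad F'_i=\seq{b_{w(1)},\ldots,b_{w(i)}}\qquad(1\leq i\leq n).
\end{equation}
We say that $(F,F')$ is in \emph{position} $w$. Let $T_w$ be the $\F\times\F$ matrix with entry $1$ at the pairs in position $w$ and $0$ elsewhere. For $s_i=(i\ \,i+1)$ put $T_i=T_{s_i}$. Its nonzero entries are at the pairs of flags that differ in the $i$-th subspace and in no other. We write $\ell$ for the length function.

\begin{prop}[\cite{I}]\label{iwahori}
We have $T_uT_{u'}=T_{uu'}$ whenever $\ell(uu')=\ell(u)+\ell(u')$, and
\begin{equation}\label{hecke}
\begin{gathered}
T_i^2=(q-1)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\\
T_iT_j=T_jT_i\quad(|i-j|\geq 2).
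\end{gathered}
\end{equation}
\end{prop}

\subsection{Signed permutations}\label{signed}
A \emph{signed permutation} is a sequence of integers $x=(x_1,\ldots,x_n)$ whose absolute values are a permutation of $1,\ldots,n$. These form the Coxeter group of type $B_n$, with generators $s_0,\ldots,s_{n-1}$. We use two standard facts \cite[Proposition 8.1.2 and Theorem 3.3.1]{BB}.
\begin{itemize}
\item[(B1)] Right multiplication by $s_0$ changes the sign of $x_1$, and lowers the length exactly when $x_1<0$. For $i\geq1$, right multiplication by $s_i$ exchanges $x_i$ and $x_{i+1}$, and lowers the length exactly when $x_i>x_{i+1}$.
\item[(B2)] Any two reduced words for the same element are related by braid moves. A word that is not reduced is related by braid moves to a word with two equal adjacent letters.
\end{itemize}

\begin{defn}
A signed permutation is \emph{admissible} if its negative entries increase from left to right.
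\end{defn}

\begin{lem}\label{pattern}
If $x$ is not admissible, then some reduced word for $x$ contains $s_0s_1s_0s_1$ as four consecutive letters.
\end{lem}
\begin{proof}
If some $xs_i$ is shorter than $x$ and is not admissible, we conclude by induction on the length. So suppose that every shorter $xs_i$ is admissible. Then no positive entry of $x$ is directly followed by a negative one, because exchanging the two would lower the length without changing the sequence of negative entries. As $x$ has at least two negative entries, we get $x_1,x_2<0$. Hence $xs_0$ is admissible, that is, the negative entries of $x$ increase from $x_2$ onwards. Therefore $x_1>x_2$, say $(x_1,x_2)=(-a,-b)$ with $0<a<b$. By (B1), each of the steps
$$(-a,-b)\xrightarrow{s_1}(-b,-a)\xrightarrow{s_0}(b,-a)\xrightarrow{s_1}(-a,b)\xrightarrow{s_0}(a,b)$$
lowers the length, so $x$ has a reduced word ending in $s_0s_1s_0s_1$.
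\end{proof}

\section{Mirabolic Hecke Algebra}\label{mirha}

For $w\in S_n$, define a partial order on $\{1,\ldots,n\}$ by
$$i\preceq_w j\quad\iff\quad i\leq j\ \text{ and }\ w^{-1}(i)\leq w^{-1}(j).$$
A subset $\beta$ is a \emph{$w$-ideal} if $i\preceq_w j$ and $j\in\beta$ imply $i\in\beta$. For $F,F'$ as in \eqref{adapted} we have $F_j\cap F'_{w^{-1}(j)}=\seq{b_i\mid i\preceq_w j}$. So for a $w$-ideal $\beta$ the subspace
$$V_\beta=\seq{b_i\mid i\in\beta}=\sum_{j\in\beta}F_j\cap F'_{w^{-1}(j)}$$
depends on the two flags but not on the basis. We say that $(F,F',v)$ has \emph{type} $(w,\beta)$ if $(F,F')$ is in position $w$ and $\beta$ is the smallest $w$-ideal with $v\in V_\beta$.

\begin{lem}[see \cite{So,MWZ,T}]\label{orbits}
For each $w\in S_n$ and each $w$-ideal $\beta$, the triples of type $(w,\beta)$ form one $G$-orbit. The orbits are in bijection with the admissible signed permutations.
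\end{lem}
\begin{proof}
The type is $G$-invariant, so we may fix $F,F'$ as in \eqref{adapted}. Let $M$ be the set of maximal elements of $\beta$. The vectors that give type $(w,\beta)$ are the sums $v=\sum_{j\in M}v_j$ in which each $v_j\in\seq{b_i\mid i\preceq_w j}$ has nonzero $b_j$-coordinate. Consider the linear map that sends $b_j$ to $v_j$ for $j\in M$ and fixes the other basis vectors. It is triangular with nonzero diagonal, it preserves both flags, and it takes $\sum_{j\in M}b_j$ to $v$. This proves the first claim.

The map $\beta\mapsto M$ is a bijection from ideals to antichains, and the antichains of $\preceq_w$ are the decreasing subsequences of $w(1),\ldots,w(n)$. Changing the signs of the entries in $M$ gives each admissible signed permutation exactly once.
\end{proof}

Let $\R_n(q)$ be the space of $G$-invariant complex functions on $\F\times\F\times V$, with the product
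\begin{equation}\label{conv}
(f*g)(F,F',v)=\sum_{H\in\F,\ v'\in V}f(F,H,v')\,g(H,F',v-v').
\end{equation}
The characteristic functions $T_{w,\beta}$ of the orbits are a basis.

\begin{defn}[{\cite[Section 3]{Ro}}]\label{generic}
The \emph{mirabolic Hecke algebra} $R_n$ is the $\CC[\q,\q^{-1}]$-algebra with basis $\{T_{w,\beta}\}$ whose structure constants are the polynomials that give those of $\R_n(q)$ at every prime power $\q=q$. We set $\R_n=R_n\otimes_{\CC[\q,\q^{-1}]}\CC(\q)$.
\end{defn}

The existence of these polynomials is built into the definition, and Remark \ref{poly} shows that it also follows from our argument. There are infinitely many prime powers, so an identity holds in $R_n$ as soon as it holds in every $\R_n(q)$.

\subsection{Averages over subspaces}\label{averages}
Let $\CC[V]$ be the group algebra of $V$, with basis $\{t^v\mid v\in V\}$ and product $t^vt^{v'}=t^{v+v'}$. We identify $f\in\R_n(q)$ with the $\F\times\F$ matrix whose $(F,F')$ entry is $\sum_v f(F,F',v)t^v$. Then \eqref{conv} is matrix multiplication, and $T_{w,\oo}$ is the matrix $T_w$ of Section \ref{iwh}.

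For a subspace $U\subset V$, put $[U]=|U|^{-1}\sum_{v\in U}t^v$. We have
\begin{equation}\label{two}
[U][U']=[U+U'],\qquad\qquad \sum_{\text{lines }L\subset U}[L]=1+q[U]\quad\text{if }\dim U=2.
\end{equation}
The first identity holds because all fibers of the addition map $U\times U'\to U+U'$ have the same size. The second holds because a nonzero vector of $U$ lies on one line, while $0$ lies on all $q+1$ of them.

\begin{defn}
For a $w$-ideal $\beta$, let
\begin{equation}\label{ewb}
E_{w,\beta}=\q^{-|\beta|}\sum_{\gamma\subset\beta}T_{w,\gamma}\in R_n,
\end{equation}
where $\gamma$ runs over the $w$-ideals contained in $\beta$, including $\beta$ itself. For $0\leq k\leq n$ we write $E_k=E_{\id,\{1,\ldots,k\}}$, and we put $e=E_1$ and $C=1+T_1$.
\end{defn}

By triangularity, the $E_{w,\beta}$ are a basis of $R_n$. At $\q=q$, the sum in \eqref{ewb} is the characteristic function of the triples with $(F,F')$ in position $w$ and $v\in V_\beta$. So the matrix $E_{w,\beta}$ has entry $[V_\beta]$ at each pair in position $w$, and $0$ elsewhere. In particular $E_k$ is the diagonal matrix with entries $[F_k]$, and $E_0=1$.

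\begin{lem}\label{rels}
The following identities hold in $R_n$.
\begin{align}
E_jE_k&=E_k && j\leq k,\label{r1}\\
E_kT_i&=T_iE_k && i\neq k,\label{r2}\\
E_kT_kE_k&=E_{k+1}T_k && 1\leq k<n,\label{r3}\\
CeC&=(1+\q E_2)C.\label{r4}
\end{align}
\end{lem}
\begin{proof}
We compare entries in $\R_n(q)$, using \eqref{two}. Identity \eqref{r1} says that $F_j+F_k=F_k$. If the $(F,F')$ entry of $T_i$ is nonzero, then $F_k=F'_k$ for $k\neq i$, and $F_i+F'_i=F_{i+1}$. This gives \eqref{r2} and \eqref{r3}. Finally, the $(F,F')$ entry of $C$ is $1$ if $F_j=F'_j$ for all $j\geq2$, and $0$ otherwise. The corresponding entry of $CeC$ is $\sum_{L\subset F_2}[L]=1+q[F_2]$ in the first case, and $0$ in the second.
\end{proof}

\begin{prop}\label{factor}
Let $\beta$ be a $w$-ideal with $k$ elements. Let $u\in S_n$ be such that $u(1),\ldots,u(n)$ lists first $\beta$ and then its complement, each in increasing order. Then
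$$E_{w,\beta}=T_uE_kT_{u^{-1}w}.$$
\end{prop}
\begin{proof}
Let $\Inv(w)$ be the set of pairs $i<j$ with $w^{-1}(i)>w^{-1}(j)$. If $(i,j)\in\Inv(u)$, then $j\in\beta$ and $i\notin\beta$, so $i\not\preceq_w j$ and $(i,j)\in\Inv(w)$. Since $\ell(u^{-1}w)$ counts the pairs that $u$ and $w$ list in opposite orders, it equals $\ell(w)-\ell(u)$. Hence $T_uT_{u^{-1}w}=T_w$ by Proposition \ref{iwahori}.

The $(F,F')$ entry of $T_uE_kT_{u^{-1}w}$ is the sum of $[H_k]$ over the flags $H$ with $(F,H)$ in position $u$ and $(H,F')$ in position $u^{-1}w$. By the identity just obtained, there is one such flag if $(F,F')$ is in position $w$, and none otherwise. In the notation of \eqref{adapted} this flag is $H_i=\seq{b_{u(1)},\ldots,b_{u(i)}}$, so $H_k=V_\beta$.
\end{proof}

\begin{exa}
For $n=2$, the seven elements $E_{w,\beta}$ are $1,\ e,\ E_2$ for $w=\id$, and $T_1,\ eT_1,\ T_1e,\ E_2T_1$ for $w=s_1$.
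\end{exa}

\begin{cor}\label{gen}
The elements $e,T_1,\ldots,T_{n-1}$ generate $R_n$.
\end{cor}
\begin{proof}
The subalgebra they generate contains every $T_w$, as well as $T_k^{-1}=\q^{-1}(T_k-\q+1)$. By induction and \eqref{r3}, it contains every $E_{k+1}=E_kT_kE_kT_k^{-1}$. So it contains the basis $\{E_{w,\beta}\}$.
\end{proof}

\section{The cyclotomic Hecke algebra}\label{cycloha}

\begin{defn}[\cite{AK}]\label{cyclo}
Let $H_n(1,0)$ be the $\CC[\q,\q^{-1}]$-algebra generated by $X,T_1,\ldots,T_{n-1}$, subject to \eqref{hecke} with $\q$ in place of $q$ and to
$$X^2=X,\qquad XT_1XT_1=T_1XT_1X,\qquad XT_i=T_iX\quad(i\geq2).$$
Its extension of scalars to $\CC(\q)$ is denoted by $\HH_n(1,0)$.
\end{defn}

Reversing words preserves the relations, so it defines an anti-automorphism $\star$.

\subsection{An idempotent of $\HH_2(1,0)$}
The bipartition $(\oo,2)$ labels the one dimensional representation $\chi$ of $\HH_2(1,0)$ with $\chi(X)=0$ and $\chi(T_1)=\q$. By definition, $I_n^{(\oo,2)}$ is the two sided ideal of $\HH_n(1,0)$ generated by the corresponding primitive central idempotent $y_{(\oo,2)}$ of $\HH_2(1,0)$. Put
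\begin{align}
z&=(1-X)(1-T_1X)(1+T_1)\label{zdef}\\
&=XT_1XT_1+XT_1X-T_1XT_1-XT_1-T_1X-X+T_1+1.\label{zexp}
\end{align}

\begin{lem}\label{idemp}
We have $z=(\q+1)y_{(\oo,2)}$.
\end{lem}
\begin{proof}
From \eqref{zdef} we see that $Xz=0$ and $zT_1=\q z$, and from \eqref{zexp} that $z^\star=z$. Hence $hz=zh=\chi(h)z$ for all $h\in\HH_2(1,0)$. As $\chi(z)=\q+1$, the element $z/(\q+1)$ is a central idempotent, and it spans an ideal on which the algebra acts by $\chi$.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm}
The assignment $X\mapsto e$, $T_i\mapsto T_i$ defines an isomorphism of $\CC[\q,\q^{-1}]$-algebras $H_n(1,0)/(z)\simeq R_n$. Consequently
$$\R_n\simeq\HH_n(1,0)/I_n^{(\oo,2)}.$$
\end{thm}
\begin{proof}
Write $Q_n=H_n(1,0)/(z)$. We first check its relations in $R_n$. Those among the $T_i$ are given by Proposition \ref{iwahori}. By Lemma \ref{rels}, $e$ is an idempotent that commutes with $T_i$ for $i\geq2$, and $eT_1e=E_2T_1$ commutes with $T_1$. Since $(1-e)T_1e=(1-e)Ce$, the image of $z$ is
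$$(1-e)(C-CeC)=-\q(1-e)E_2C=0$$
by \eqref{r4} and \eqref{r1}. We thus have a homomorphism $\varphi:Q_n\to R_n$, which is onto by Corollary \ref{gen}.

To a word in $s_0,s_1,\ldots,s_{n-1}$ we attach the monomial of $Q_n$ obtained by substituting $X,T_1,\ldots,T_{n-1}$. Braid moves do not change the monomial. So, by (B2), all reduced words for a signed permutation $x$ give the same element $m_x$.

\begin{lem}\label{span}
The elements $m_x$ with $x$ admissible span $Q_n$.
\end{lem}
\begin{proof}[Proof of Lemma]
Take a word that is not a reduced word for an admissible element. By (B2) and Lemma \ref{pattern}, after braid moves its monomial contains a factor $X^2$, $T_i^2$ or $XT_1XT_1$. The quadratic relations and \eqref{zexp} express each of these as a $\ZZ[\q]$-linear combination of shorter monomials. The claim follows by induction on the length of the word.
\end{proof}

The elements $\varphi(m_x)$ with $x$ admissible therefore span the free module $R_n$. By Lemma \ref{orbits} their number is the rank of $R_n$, so they are linearly independent, and $\varphi$ is injective. The second statement follows by extending scalars to $\CC(\q)$ and applying Lemma \ref{idemp}.
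\end{proof}

\begin{rem}\label{poly}
The argument also shows that the polynomials in Definition \ref{generic} exist. For a fixed prime power $q$, it gives a homomorphism $\varphi_q:Q_n\to\R_n(q)$ with $\q\mapsto q$, without reference to $R_n$. Formulas \eqref{ewb} and \eqref{r3} and Proposition \ref{factor} provide, for each type $a$, a $\ZZ[\q,\q^{-1}]$-linear combination of monomials $\tau_a\in Q_n$ such that $\varphi_q(\tau_a)=T_a$ for all $q$. As in Lemma \ref{span}, write $\tau_a=\sum_xP_{ax}m_x$ and, for two given types, $\tau_a\tau_b=\sum_xp_xm_x$, with $x$ admissible and coefficients in $\ZZ[\q,\q^{-1}]$. The square matrix $P(q)$ is invertible because the $T_a$ are independent. So the coefficients of $T_aT_b$, which are integers, are the values at $q$ of the entries of $pP^{-1}$. Each entry lies in $\QQ(\q)$, so a nonzero integer multiple of it has the form $g+h$ with $g\in\ZZ[\q]$ and $h$ vanishing at infinity. The integers $h(q)$ tend to zero, hence $h=0$.
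\end{rem}

\section{Comparison with Solomon's Presentation}\label{solom}

Solomon's extra generator is $T_0=T_{\id,\{1\}}=\q e-1$. Thus $e$ is the idempotent used in \cite{Ro}, and Theorem \ref{thm} gives the same isomorphism as the one found there. We finish by recovering the result on which the original proof was based.

\begin{cor}[{\cite[Theorem 6.6]{So}, \cite[Theorem 3.6]{Ro}}]
A presentation of $R_n$ is given by the generators $T_0,\ldots,T_{n-1}$, the relations \eqref{hecke} for $T_1,\ldots,T_{n-1}$ with $\q$ in place of $q$, the relations $T_0T_i=T_iT_0$ for $i\geq2$, and
\begin{align}
T_0^2&=(\q-2)T_0+(\q-1),\label{s1}\\
T_0T_1T_0T_1&=(\q-1)(T_1T_0T_1+T_1T_0)-T_0T_1T_0,\label{s2}\\
T_1T_0T_1T_0&=(\q-1)(T_1T_0T_1+T_0T_1)-T_0T_1T_0.\label{s3}
\end{align}
\end{cor}
\begin{proof}
Substitute $T_0=\q X-1$. The commutation relations become $XT_i=T_iX$, and \eqref{s1} becomes $X^2=X$. Since $T_1(1+T_1)=\q(1+T_1)$, the difference of the two sides of \eqref{s2} is
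$$(T_0-\q+1)\,T_1T_0\,(1+T_1)=\q^2(1-X)(1-T_1X)(1+T_1)=\q^2z.$$
Relation \eqref{s3} is \eqref{s2} read backwards, so it says that the reversal $z^\star$ of \eqref{zexp} vanishes. As $z-z^\star=XT_1XT_1-T_1XT_1X$, the listed relations define $H_n(1,0)/(z)$, and Theorem \ref{thm} applies.
\end{proof}

\begin{rem}
This comparison of relations does not depend on Section \ref{mirha}. For a reader who prefers to assume Solomon's presentation, the single factorization above and Lemma \ref{idemp} already prove \eqref{main}, in place of the computations in \cite[Section 4.3]{Ro}.
\end{rem}

\end{document}
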